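\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{hypR}{\sc Hypothesis (R)}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\w{\omega}
\def\e{\varepsilon}
\def\uhat{{\hat u}}
\def\vbar{{\bar v}}
\def\Phat{\widehat P}
\def\Ehat{\widehat E}
\def\Xtil{\widetilde X}
\def\ytil{\tilde y}
\def\gatil{\tilde\gamma}
\def\kD{\mathfrak D}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\bU{\mathbf U}
\def\one{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

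\begin{document}

\title[Averaged and quenched functional CLT for RWRE]
{Almost sure functional central limit theorem for ballistic random walk in
random environment: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk with nonzero velocity in an i.i.d.\ environment on
$\Z^d$, $d\ge2$. Suppose the walk is not confined to a line and its route is not
dictated by the environment. We show that the invariance principle then holds in
almost every environment if and only if it holds under the averaged measure. No
ellipticity, no bound on the steps, no condition of type $(T)$ and no moment of
the regeneration time is assumed. In particular, a second moment for the size of
a regeneration slab suffices in every dimension $d\ge2$. The proof rests on the
fact that two walks in one environment are, at most levels, nearly a diffusive
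distance apart.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{intro}

This paper shows that for random walk in an i.i.d.\ random environment (RWRE) on
$\Z^d$, $d\ge2$, with nonzero velocity, the quenched functional central limit
theorem is equivalent to the averaged one. Our notation follows Rassoul-Agha and
Sepp\"al\"ainen \cite{RS07}. An environment $\w=(\w_x)_{x\in\Z^d}$ attaches to
each site a probability vector $\w_x=(\w_{x,z})_{z\in\Z^d}$, whose support may be
infinite. These vectors are i.i.d.\ under a measure $\P$ with expectation $\E$.
Put $\pi_{x,y}=\w_{x,y-x}$. The {\sl quenched} law $P^\w_x$ is the law of the
Markov chain $(X_n)_{n\ge0}$ with transition matrix $\pi$ and $X_0=x$. The
{\sl averaged} law is $P_x=\E P^\w_x$, and the same symbol stands for the joint
law of walk and environment. The corresponding expectations are $E^\w_x$ and
$E_x$.

There is one standing assumption. Let $\cJ=\{z:\E\pi_{0,z}>0\}$.

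\begin{hypR}
The set $\cJ$ is not contained in a line through the origin, and there are
distinct nonzero $a,b\in\Z^d$ with $\E(\pi_{0,a}\pi_{0,b})>0$.
\end{hypR}

This is the regularity hypothesis of \cite{RS09,BSS,Sca}, and that of \cite{RS07}
without its ellipticity requirement. Neither half can be omitted from our
theorem. A walk on a line needs in general an environment-dependent centering
\cite{Gol,RS06}. If each $\w_x$ is a point mass at one of two coordinate vectors,
chosen by a fair coin, then the averaged walk has i.i.d.\ steps and the quenched
walk is deterministic.

Given $v\in\R^d\setminus\{0\}$, set
\[
Z_k=X_k-kv,\qquad B_n(t)=n^{-1/2}Z_{[nt]}\quad(t\ge0).
\]
Weak convergence of $B_n$ refers to the Skorohod space $D_{\R^d}[0,\infty)$.

Given $\uhat\in\Z^d\setminus\{0\}$, call $x\cdot\uhat$ the {\sl level} of $x$.
A time $t\ge0$ is a {\sl record time} if $X_s\cdot\uhat<X_t\cdot\uhat$ for all
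$s<t$. It is a {\sl regeneration time} if in addition
$X_s\cdot\uhat\ge X_t\cdot\uhat$ for all $s>t$. Let $\tau_1<\tau_2<\dotsb$ be the
positive regeneration times, let $\tau_0=0$, and put
\[
\beta=\inf\{k:X_k\cdot\uhat<X_0\cdot\uhat\},\qquad
\Phat=P_0(\,\cdot\mid\beta=\infty).
\]
The walk is {\sl transient in direction} $\uhat$ if
$P_0\{X_n\cdot\uhat\to\infty\}=1$. In that case all $\tau_k$ are finite and
$\Phat$, with expectation $\Ehat$, is well defined (Section \ref{prelim}).

\begin{theorem}\label{main}
Let $d\ge2$ and let $\P$ be an i.i.d.\ product measure that satisfies {\rm(R)}.
Let $v\in\R^d\setminus\{0\}$ and take any $\uhat\in\Z^d$ with $v\cdot\uhat>0$.
The following are equivalent.
\begin{enumerate}
\item[(a)] Under $P_0$, $B_n$ converges weakly to a centered Brownian motion.
\item[(b)] For $\P$-almost every $\w$, under $P^\w_0$, $B_n$ converges weakly to
a centered Brownian motion whose diffusion matrix does not depend on $\w$.
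\item[(c)] The walk is transient in direction $\uhat$, $\Ehat\tau_1<\infty$,
$\Ehat|Z_{\tau_1}|^2<\infty$, $\Ehat Z_{\tau_1}=0$, and
\[
\lim_{t\to\infty}t^2\,\Phat\Bigl\{\max_{k\le\tau_1}|Z_k|>t\Bigr\}=0.
\]
\end{enumerate}
When they hold, the diffusion matrix in {\rm(a)} and {\rm(b)} is
\begin{equation}\label{defD}
\kD=\Ehat\bigl(Z_{\tau_1}Z_{\tau_1}^t\bigr)\big/\Ehat\tau_1,
\end{equation}
and $u^t\kD u=0$ exactly when $u$ is orthogonal to $x-y$ for all $x,y\in\cJ$.
\end{theorem}

The substance of the theorem is that (a) implies (b). We record two consequences.
Measure the size of the first regeneration slab by
\[
\Theta=\tau_1+\max_{k\le\tau_1}|X_k|.
\]
The first corollary is immediate from (c).

\begin{corollary}\label{cor-two}
Assume {\rm(R)}, transience in direction $\uhat$, and $\Ehat\Theta^2<\infty$.
Then {\rm(b)} holds with $v=\Ehat X_{\tau_1}/\Ehat\tau_1$. For bounded steps the
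moment condition is simply $E_0(\tau_2-\tau_1)^2<\infty$.
\end{corollary}

The hypotheses of the second involve only the law of $\w_0$.

\begin{corollary}\label{cor-nn}
Assume {\rm(R)} and $E_0|X_1|^2<\infty$. Suppose that for some $\uhat\in\Z^d$,
$\delta>0$, $\alpha>1$ and $M<\infty$,
\begin{equation}\label{nn}
\sum_z z\cdot\uhat\,\pi_{0,z}\ge\delta\quad\text{and}\quad
\sum_z|z|^\alpha\pi_{0,z}\le M\qquad\P\text{-a.s.}
\end{equation}
Then {\rm(b)} holds for some $v$ with $v\cdot\uhat>0$.
\end{corollary}

The main theorem of \cite{RS07} reaches this conclusion under the same drift
(non-nestling) condition, but it needs an exponential moment that is uniform in
$\w$ and a uniform lower bound on the probability of climbing exactly one level.
The exponent $2$ in Corollary \ref{cor-nn} cannot be lowered, as a nonrandom
environment shows.

Let us place Theorem \ref{main} among the earlier quenched results for ballistic
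walks in $d\ge2$. They fall into three groups.

(i) Rassoul-Agha and Sepp\"al\"ainen use the environment process and show that
the quenched mean is subdiffusive. They treated walks with a forbidden direction
\cite{RS07a}, then non-nestling walks \cite{RS07}, and then transient walks with
bounded steps and $E_0\tau_1^{r}<\infty$ for some $r>176d$ \cite{RS09}.

(ii) Bolthausen and Sznitman \cite{BS} pass from the averaged to the quenched
theorem by bounding variances of quenched expectations. With this method Berger
and Zeitouni \cite{BZ} proved that (a) implies (b) for uniformly elliptic
nearest-neighbor walks, if $\tau_1$ has some positive moment and $\tau_2-\tau_1$
has $r$ moments. They can take $r$ somewhat below $2$ when $d\ge5$, but need
$r>8$ when $d=4$ and more when $d=2,3$.

(iii) Bouchet, Sabot and dos Santos \cite{BSS} assume (R), bounded steps and
Sznitman's condition $(T)_\gamma$, which is a stretched exponential moment for
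$\max_{k\le\tau_1}|X_k|$. They then need only a second moment of the regeneration
time with a logarithmic correction. Scali \cite{Sca} removed the logarithm. His
theorem, which gives (b) under (R), bounded steps, $(T)_\gamma$ and
$E_0(\tau_2-\tau_1)^2<\infty$, is the closest result to ours that we know.

Corollary \ref{cor-two} removes $(T)_\gamma$ from Scali's theorem, and Theorem
\ref{main} removes the bound on the steps and the moment hypothesis as well.
It does not address $v=0$, and our estimates do not reproduce the nearly optimal
variance bound that \cite{Sca} obtains under its stronger assumptions.

Several ingredients come from these papers. Lipschitz test functions along a
geometric sequence, and martingale differences in the environment, go back to
\cite{BS}. The comparison of two walks in one environment with walks in
independent environments is central to \cite{RS07,RS09,BZ}. Restarting the path
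at a later regeneration time to gain independence, and discarding the first slab,
are also established devices; see \cite{RS07,Sca}.

The new steps are these. We expose the environment in thick layers rather than
site by site. We then have to count, instead of intersections, the levels at
which two walks come within a distance that is a small power below the diffusive
scale. This count uses no joint regeneration times, only the averaged invariance
principle on a sequence of scales. The few moments that are needed turn out to
follow from (a).

The next section fixes notation, recalls the regeneration structure, and ends
with a plan of the proof.

\section{Preliminaries for the proof}\label{prelim}

Positive finite constants $C,c$ may depend on $\P$, $v$ and $\uhat$, and may
change between occurrences. Write $X_{s,t}=(X_s,\dots,X_t)$,
$\vbar=v\cdot\uhat$, $p=P_0\{\beta=\infty\}$, and
\[
\gamma_\ell=\inf\{k\ge0:X_k\cdot\uhat\ge\ell\},\qquad
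\cF_\ell=\sigma\{\w_x:x\cdot\uhat<\ell\},\qquad
\osc[s,t]=\max_{s\le i,j\le t}|Z_i-Z_j|.
\]
The path $X_{\sigma+\cdot}-X_\sigma$ is the walk {\sl shifted by} $\sigma$.
We describe finite paths by words in their steps, so that $e^kz$ means $k$ steps
equal to $e$ followed by one step equal to $z$.

For a martingale with $\cM_0=0$ and increments $d_k$ we use the inequalities
\cite{Bur}
\begin{align}
E\max_{k\le n}|\cM_k|^q&\le C_q\sum_{k\le n}E|d_k|^q,&&1<q\le2,\label{burk1}\\
E\max_{k\le n}|\cM_k|^q&\le C_q\sum_{k\le n}E|d_k|^q
+C_qE\Bigl(\sum_{k\le n}E\bigl(|d_k|^2\bigm|\text{past}\bigr)\Bigr)^{q/2},
&&q\ge2.\label{burk2}
\end{align}

Let $\sigma$ be a stopping time that is a record time whenever it is finite. The
steps before $\sigma$ are taken from sites below the level of $X_\sigma$. The
later steps, until the walk falls below that level, are taken from other sites.
This gives the {\sl restart property}: under $P_0$, given $\sigma<\infty$ and
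$X_{0,\sigma}$, the walk shifted by $\sigma$ and stopped at its own time $\beta$
has the law of $X$ stopped at $\beta$.

For the next two lemmas assume
\begin{equation}\label{reg}
p>0\qquad\text{and}\qquad P_0\{\sup\nolimits_nX_n\cdot\uhat=\infty\}=1.
\end{equation}
Transience implies \eqref{reg}. Indeed, if $p=0$ then $\P$-a.s.\
$P_x^\w\{\beta=\infty\}=0$ for all $x$, so the level of the walk never attains
its infimum.

Starting from a stopping time $S_0$ that is a record time, define successive
{\sl attempts} to regenerate. The attempt at $S_i$ fails if the walk later falls
below the level of $X_{S_i}$, and then $S_{i+1}$ is the first record time after
that fall. By the restart property,
\begin{equation}\label{attempts}
P_0\{S_0<\infty\text{ and the first $k$ attempts fail}\}\le(1-p)^k.
\end{equation}
So under \eqref{reg} there are infinitely many regeneration times, and the walk
is transient. The next lemma is due to Sznitman and Zerner \cite{SZ}. We include
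the argument because our steps are neither bounded nor elliptic.

\begin{lemma}\label{regen}
Assume \eqref{reg}. Let $\sigma$ be either $\tau_1$ or the first regeneration
time in $[0,\infty)$, and let $y\cdot\uhat\ge\ell$. Under $P_y$ the walk shifted
by $\sigma$ has law $\Phat$ and is independent of $(X_{0,\sigma},\cF_\ell)$. The
slabs $(X_{\tau_i+k}-X_{\tau_i})_{0\le k\le\tau_{i+1}-\tau_i}$ are i.i.d.\ for
$i\ge0$ under $\Phat$, and for $i\ge1$ under $P_0$, with the same law.
\end{lemma}

\begin{proof}
If $t$ is a regeneration time, then $X_{0,t}$ determines which earlier times are
regeneration times. Hence for each possible value $\eta$ of $X_{0,\sigma}$, with
$t$ steps and endpoint $x$, and each set $D$ of paths,
\begin{equation}\label{factor}
P^\w_y\{X_{0,\sigma}=\eta,\ X_{\sigma+\cdot}-x\in D\}
=P^\w_y\{X_{0,t}=\eta\}\,P^\w_x\{X-x\in D,\ \beta=\infty\}.
\end{equation}
The first factor is $\cF_{x\cdot\uhat}$-measurable. The second is independent of
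$\cF_{x\cdot\uhat}\supset\cF_\ell$ and has mean $p\Phat(D)$. This proves the
first claim. The second follows by iteration, since $X_{0,\tau_1}$ determines
whether $\beta=\infty$.
\end{proof}

Let $\Theta_i$ be the size of slab $i$, defined like $\Theta=\Theta_0$. Note that
$\osc[\tau_i,\tau_{i+1}]\le C\Theta_i$. The degenerate directions are found by
building paths, in the manner of \cite{RS06,RS09}.

\begin{lemma}\label{degen}
Assume \eqref{reg} and {\rm(R)}. Let $u\in\R^d$ and $\lambda\in\R$. Then
$u\cdot X_{\tau_1}=\lambda\tau_1$ holds $\Phat$-a.s.\ if and only if
$u\cdot z=\lambda$ for all $z\in\cJ$.
\end{lemma}

\begin{proof}
Only the forward implication needs an argument. Call a finite path from $0$ good
if it has positive $P_0$-probability, visits no negative level, and ends at a
record time. With positive $\Phat$-probability the walk follows a given good path
and then regenerates. So $u\cdot z-\lambda$ sums to zero over the steps $z$ of a
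good path.

Pick $e\in\cJ$ with $e\cdot\uhat>0$. Let $z\in\cJ\setminus\R e$, a nonempty set
by (R), and let $y$ be any nonzero point of $\cJ\cap\R e$. For large $k$ the
paths $e$, $e^kze^k$ and $e^kzyze^k$ are self-avoiding and good. They show in
turn that $u\cdot e$, $u\cdot z$ and $u\cdot y$ equal $\lambda$. Finally suppose
$0\in\cJ$. By \eqref{reg}, $\pi_{0,0}<1$ a.s., so $\E(\pi_{0,0}\pi_{0,x})>0$ for
some $x\ne0$. Insert a zero step just before an $x$-step in one of the paths
above. The new path is good, so $\lambda=0=u\cdot0$.
\end{proof}

Under (c) this gives the last assertion of Theorem \ref{main}. Indeed,
$u^t\kD u=0$ means $u\cdot X_{\tau_1}=(u\cdot v)\tau_1$ $\Phat$-a.s. And if
$u\cdot z$ is constant on $\cJ$, then $\Ehat Z_{\tau_1}=0$ forces the constant to
be $u\cdot v$.

We also need to know that an initial segment does not affect the limit.

\begin{lemma}\label{shift}
Under any law on paths from $0$, let $\sigma$ be an a.s.\ finite random time.
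Then $B_n$ converges weakly to a given Brownian motion if and only if the same is
true for the walk shifted by $\sigma$.
\end{lemma}

\begin{proof}
On $[0,T]$ the two scaled processes differ by at most
\[
n^{-1/2}\Bigl(|Z_\sigma|+\sigma\max_{k\le nT+\sigma}|Z_{k+1}-Z_k|\Bigr).
\]
If either process has a continuous limit, this tends to $0$ in probability.
\end{proof}

Since (b) implies (a) by bounded convergence, the rest of the proof is organized
as follows.

(i) Section \ref{basic} derives from (a) transience and all moments of $\Theta$
of order less than $2$. It also proves that (a) and (c) are equivalent.

(ii) Section \ref{change} reduces (b) to a concentration bound for functions of
the increments of the walk across thick layers.

(iii) Section \ref{reduction} reduces that bound to an estimate on the number of
levels at which two walks in the same environment are close.

(iv) Section \ref{encounters} proves this estimate. The Appendix proves Corollary
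\ref{cor-nn}.

\section{Basic estimates for diffusive RWRE}\label{basic}

Under $\Phat$, say that slab $i$ {\sl straddles} level $\ell\ge1$ if
$X_{\tau_i}\cdot\uhat<\ell\le X_{\tau_{i+1}}\cdot\uhat$. Then
$\tau_i<\gamma_\ell\le\tau_{i+1}$. Let $\Theta^{(\ell)}$ be the size of this slab.

\begin{lemma}\label{estimates}
Assume {\rm(a)}. Then \eqref{reg} holds, $X_n/n\to v$ $P_0$-a.s., and for
$1<q<2$, integers $\ell\ge1$ and real $t\ge1$,
\begin{align}
&P_0\{\gamma_\ell<\beta<\infty\}\le C_1/\ell,\label{back}\\
&\Ehat\Theta^q<\infty\quad\text{and}\quad\Ehat Z_{\tau_1}=0,\label{moment}\\
&\Ehat\bigl(\osc[0,\gamma_\ell]^q\bigr)\le C_q\ell,\label{oscbd}\\
&\Phat\{\Theta^{(\ell)}>t\}+\Phat\{X_{\gamma_\ell}\cdot\uhat-\ell>t\}
\le Ct^{-1/2}.\label{straddle}
\end{align}
\end{lemma}

\begin{proof}
Since $X_n/n\to v$ in probability, every $\gamma_\ell$ is a.s.\ finite. Fix an
integer $k_0$ with $(3/2)^{k_0}>d+1$. By (a) there is $K$ such that the events
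\[
\cE_n=\Bigl\{|\uhat|\max_{k\le n}|Z_k|\le K\sqrt n\Bigr\}
\]
satisfy $P_0(\cE_n^c)\le1/(4k_0+4)$ for all $n\ge1$. On $\cE_n$,
\begin{equation}\label{linear}
\bigl|(X_j-X_i)\cdot\uhat-(j-i)\vbar\bigr|\le2K\sqrt n
\qquad\text{for }0\le i\le j\le n.
\end{equation}

{\bf Step 1:} proof of \eqref{back}. Let $\ell$ be large and put
\[
\rho_\ell=P_0\{\gamma_\ell<\beta<\gamma_{2\ell}\},\qquad
n=[(\ell/4K)^2],\qquad I=[n\vbar/(6\ell)]\ge c\ell.
\]
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time the level is at least
$X_{\sigma_i}\cdot\uhat+2\ell$. Let $D_i$ be the event that the walk shifted by
$\sigma_i$ satisfies $\gamma_\ell<\beta<\gamma_{2\ell}$. It is determined by
$X_{0,\sigma_{i+1}}$, and by the restart property its conditional probability
given $X_{0,\sigma_i}$ is $\rho_\ell$.

On $\cE_n$ no step up to time $n$ gains more than $\ell$ levels, and
$X_n\cdot\uhat\ge n\vbar/2\ge3\ell I$. By induction, $\sigma_i\le n$ and
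$X_{\sigma_i}\cdot\uhat\le3\ell i$ for $i\le I$. By \eqref{linear} the level does
not drop by more than $\ell/2$ over any subinterval of $[0,n]$, so none of
$D_0,\dots,D_{I-1}$ occurs. Thus $(1-\rho_\ell)^I\ge1/2$ and
$\rho_\ell\le C/\ell$. Summing over $\ell,2\ell,4\ell,\dots$ gives \eqref{back}.

{\bf Step 2:} $p>0$. Take $n_0$ large, $n_{i+1}=[n_i^{3/2}]$ and
$\ell=[\vbar n_{k_0}/2]$. The event $\cE_{n_0}\cap\dots\cap\cE_{n_{k_0}}$ has
probability at least $3/4$. On it, the level is at least
$\vbar n_i-Kn_i^{3/4}>0$ throughout $[n_i,n_{i+1}]$ for each $i<k_0$, and it is at
least $\ell$ at time $n_{k_0}$. The lowest level on $[0,n_{k_0}]$ is therefore
attained at a time $t<n_0$, at a site $x$ with $|x|\le Cn_0$. From there the walk
gains $\ell$ levels before it falls below the level of $x$. Sum over $(t,x)$ and
use the quenched Markov property and \eqref{back}:
\[
3/4\le Cn_0^{d+1}P_0\{\gamma_\ell<\beta\}\le Cn_0^{d+1}(p+C_1/\ell).
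\]
By the choice of $k_0$, $n_0^{d+1}/\ell\to0$ as $n_0\to\infty$. Hence $p>0$, and
\eqref{reg} holds.

{\bf Step 3:} proof of \eqref{moment}. Let $n$ be large and
$\ell=\lceil4C_1(n+1)\rceil$. Choose an integer $k\le C\log n$ with
$(n+1)(1-p)^k\le1/4$. Choose an integer $A\ge2$, independent of $n$, such that on
$\cE_{An}$ we have $(X_{An}-X_t)\cdot\uhat\ge\ell$ for all $t\le n$. By
\eqref{back}, \eqref{attempts} and the restart property, the following hold
together with probability at least $1/4$:
\begin{itemize}
\item $\cE_{An}$ occurs;
\item no attempt made at a record time $t\le n$ gains $\ell$ levels and fails
afterwards;
\item starting from any record time $t\le n$, one of the first $k$ attempts
succeeds.
\end{itemize}
Work on this event and put $\lambda=[2K\sqrt{An}/\vbar]+1$. By \eqref{linear},
$X_j\cdot\uhat>X_i\cdot\uhat$ whenever $i+\lambda\le j\le An$. So each interval
$(t,t+\lambda]\subset[0,An]$ contains a record time. Also, an attempt made at a
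time $t\le n$ that survives $\lambda$ steps survives until time $An$. By then it
has gained $\ell$ levels, so it succeeds. A failed attempt made by time $n$ is
thus followed by the next attempt within $2\lambda$ steps. Consequently, for
every integer $t\le n/2$, the interval $(t,t+2k\lambda]$ contains a regeneration
time.

It follows that $\tau_1\le n/4$. Using $\cE_{An}$ again, it also follows that
$\Theta_i\le\theta_n$ whenever $\tau_i\le n/2$, where
$\theta_n=C_2\sqrt n\log n$ for a suitable constant $C_2$. Let
$I=\inf\{i\ge1:\Theta_i>\theta_n\}$. If $\Phat\{\Theta>\theta_n\}>0$, Lemma
\ref{regen} gives
\[
\frac n{16}\le E_0\sum_{1\le i<I}(\tau_{i+1}-\tau_i)
\le\frac{\Ehat(\Theta\wedge\theta_n)}{\Phat\{\Theta>\theta_n\}}.
\]
Hence in any case, for all large $t$,
\[
\Phat\{\Theta>t\}\le Ct^{-2}(\log t)^2\,\Ehat(\Theta\wedge t).
\]
Bound $\Theta\wedge t$ by $t$ and integrate to get
$\Ehat(\Theta\wedge t)\le C(\log t)^3$. Substituting this back gives
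$\Phat\{\Theta>t\}\le Ct^{-2}(\log t)^5$, so $\Ehat\Theta^q<\infty$. The strong
law for the slabs now yields $X_n/n\to\Ehat X_{\tau_1}/\Ehat\tau_1$ $P_0$-a.s.
This limit must be $v$, and so $\Ehat Z_{\tau_1}=0$.

{\bf Step 4:} the last two bounds. Each slab gains at least one level, so
$\gamma_\ell\le\tau_\ell$ and
\[
\osc[0,\gamma_\ell]^q\le C\max_{i\le\ell}|Z_{\tau_i}|^q+C\sum_{i<\ell}\Theta_i^q.
\]
Now \eqref{oscbd} follows from \eqref{burk1} and \eqref{moment}. Next, decompose
according to the level $j$ at which the straddling slab starts. At most one slab
starts at each level, so
\[
\Phat\{\Theta^{(\ell)}>t\}
\le\sum_{j=0}^{\ell-1}\Phat\{\Theta>t,\ X_{\tau_1}\cdot\uhat\ge\ell-j\}
\le|\uhat|\,\Ehat(\Theta;\Theta>t)\le Ct^{-1/2}.
\]
Since $X_{\gamma_\ell}\cdot\uhat-\ell\le|\uhat|\Theta^{(\ell)}$, this proves
\eqref{straddle}.
\end{proof}

\begin{proposition}\label{ac}
Statements {\rm(a)} and {\rm(c)} are equivalent. When they hold, the diffusion
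matrix is \eqref{defD}, and $B_n$ has the same limit under $\Phat$ as under $P_0$.
\end{proposition}

\begin{proof}
Either statement implies \eqref{reg} and $\Ehat\tau_1<\infty$. By Lemmas
\ref{regen} and \ref{shift} we may replace $P_0$ by $\Phat$ in (a). Almost surely
$\tau_{[nt]}/n\to t\Ehat\tau_1$ locally uniformly in $t$. Because the slabs are
i.i.d., the tail condition in (c) is equivalent to
\begin{equation}\label{maxslab}
n^{-1/2}\max_{i<n}\osc[\tau_i,\tau_{i+1}]\to0\quad\text{in $\Phat$-probability.}
\end{equation}

If (a) holds with matrix $\kD$, continuity of the limit gives \eqref{maxslab}.
Moreover $n^{-1/2}Z_{\tau_n}$ converges to a centered Gaussian vector with
covariance $\kD\,\Ehat\tau_1$. Sums of i.i.d.\ vectors divided by $\sqrt n$
converge in law only if the summands are square integrable, so (c) and
\eqref{defD} follow. Conversely, assume (c). Donsker's theorem applies to
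$(Z_{\tau_i})$, and \eqref{maxslab} with a time change gives (a), as in
\cite{Szn}.
\end{proof}

In Sections \ref{change}--\ref{encounters} we assume (a) and (R), and $B$ denotes
the limiting Brownian motion.

\section{Change of measure}\label{change}

This section isolates what is needed to move the limit theorem from $\Phat$ to
$P_0^\w$. Here and in Section \ref{reduction}, $N$ runs through the powers of $2$
and
\[
n=N^{60},\qquad m=N^5,\qquad h=N^{55},\qquad q=2-\tfrac1{120}.
\]
These exponents are chosen for convenience. Given an integer $\ell_0\in[h,2h)$,
the levels $\ell_j=\ell_0+jh$, $0\le j\le m$, bound $m$ layers of thickness $h$.
Summarize the path between times $s\le t$ by
\[
U[s,t]=n^{-1/2}\bigl(Z_t-Z_s,\ \osc[s,t]\bigr)\in\R^{d+1},
\]
and write $u^*$ for the last coordinate of $u\in\R^{d+1}$. By \eqref{oscbd},
\begin{equation}\label{Umom}
\Ehat\,\bigl|U[0,\gamma_\ell]\bigr|^q\le Chn^{-q/2}=CN^{-19/4}
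\qquad\text{for }1\le\ell\le2h.
\end{equation}
Put $U_j=U[\gamma_{\ell_j},\gamma_{\ell_{j+1}}]$ and $\bU=(U_0,\dots,U_{m-1})$.
A {\sl test function} is a map $F:(\R^{d+1})^m\to[0,1]$ that is $1$-Lipschitz in
each of its $m$ arguments.

\begin{proposition}\label{transfer}
Suppose that for each $N$ one can choose $\ell_0$ so that all test functions
satisfy
\begin{equation}\label{conc}
\E\,\Bigl|E_0^\w\bigl[F(\bU)-\Ehat F(\bU);\ \beta=\infty\bigr]\Bigr|
\le CN^{-1/8},
\end{equation}
with $C$ independent of $N$ and $F$. Then {\rm(b)} holds.
\end{proposition}

\begin{proof}
Define $W_n$ on $[0,1]$ by
$W_n(j/m)=n^{-1/2}(Z_{\gamma_{\ell_j}}-Z_{\gamma_{\ell_0}})$ and linear
interpolation. The law of large numbers gives $\gamma_\ell/\ell\to1/\vbar$, so
\begin{equation}\label{clock}
\max_{j\le m}\Bigl|\frac{\gamma_{\ell_j}}n-\frac j{m\vbar}\Bigr|\to0
\qquad P_0\text{-a.s.}
\end{equation}
Together with Proposition \ref{ac} this shows that under $\Phat$
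\begin{equation}\label{skeleton}
W_n\Rightarrow B(\cdot/\vbar)\qquad\text{and}\qquad
\max_{j<m}U_j^*\to0\text{ in probability.}
\end{equation}

Take a countable convergence-determining family of $1$-Lipschitz functions
$g:C([0,1],\R^d)\to[0,1]$. Each $g(W_n)$ is a test function of $\bU$, and so is
$1\wedge\max_j|U_j^*|$. The bounds \eqref{Umom} and \eqref{conc} are summable
over $N$. Therefore, for $\P$-a.e.\ $\w$ with $P_0^\w\{\beta=\infty\}>0$, both
\eqref{clock} and \eqref{skeleton} hold under $P_0^\w(\,\cdot\mid\beta=\infty)$,
and $U[0,\gamma_{\ell_0}]\to0$ in probability under this measure. Fix such an
$\w$ and work under this measure.

Let $T_0=1/(2\vbar)$. Let $j(t)$ be the largest $j\le m$ with
$\gamma_{\ell_j}\le nt$, or $0$ if there is none. By \eqref{clock},
$j(t)/m\to\vbar t$ uniformly on $[0,T_0]$. As soon as $j(T_0)<m$,
\[
\sup_{t\le T_0}\bigl|B_n(t)-W_n(j(t)/m)\bigr|
\le U[0,\gamma_{\ell_0}]^*+\max_{j<m}U_j^*.
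\]
Hence $B_n\Rightarrow B$ on $[0,T_0]$ along the sequence $n=N^{60}$.

Given $T>0$ and a large integer $n'$, let $n$ be the smallest member of this
sequence with $nT_0\ge n'T$. Then $B_{n'}(t)=\rho^{-1/2}B_n(\rho t)$, where
$\rho=n'/n$ lies in $[2^{-60}T_0/T,\,T_0/T]$. Along any subsequence on which
$\rho$ converges, Brownian scaling gives $B_{n'}\Rightarrow B$ on $[0,T]$. So the
full sequence converges.

It remains to remove the conditioning. By shift invariance, for $\P$-a.e.\ $\w$
the invariance principle holds for $X-x$ under $P_x^\w(\,\cdot\mid\beta=\infty)$
for every $x$ at which this measure is defined. By \eqref{factor}, the
$P_0^\w$-law of the walk shifted by $\tau_1$ is a countable mixture of these
laws. Lemma \ref{shift} completes the proof.
\end{proof}

\section{Reduction to close encounters}\label{reduction}

Let $X$ and $\Xtil$ be independent walks from $0$ in the same environment, with
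averaged law $P_{0,0}=\E(P_0^\w\otimes P_0^\w)$. A tilde marks objects defined
from $\Xtil$. Let $\psi$ be a linear functional on $\R^d$ with
\begin{equation}\label{psi}
\psi(v)=0\qquad\text{and}\qquad|\psi(x)|\le|x|\ \text{ for all }x.
\end{equation}
The {\sl gap} and the {\sl overshoot} of the pair at level $\ell\ge0$ are
\[
Y_\ell=\bigl|\psi(X_{\gamma_\ell}-\Xtil_{\gatil_\ell})\bigr|,\qquad
O_\ell=(X_{\gamma_\ell}\cdot\uhat)\vee(\Xtil_{\gatil_\ell}\cdot\uhat)-\ell.
\]

\begin{proposition}\label{reduce}
Suppose that for some $\psi$ satisfying \eqref{psi} and all integers $L,s\ge1$,
\begin{equation}\label{close}
\sum_{\ell=0}^{L}P_{0,0}\{Y_\ell\le s^4,\ O_\ell\le s\}\le Cs^2L^{3/4}.
\end{equation}
Then the hypothesis of Proposition {\rm\ref{transfer}} holds.
\end{proposition}

The idea is that the walk enters a typical layer with a quenched distribution
that is much wider than its sideways displacement inside the layer. The layer
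therefore acts through an average over many independent strips.

\begin{proof}
Let $\cA=\{\gamma_h<\beta\}$. This event is determined by $X_{0,\gamma_h}$ and
contains $\{\beta=\infty\}$ up to a null set. By \eqref{back}, every function $V$
of the path with values in $[0,1]$ satisfies
\begin{equation}\label{compare}
E_0(V;\cA)\le\Ehat V+C_1/h.
\end{equation}

{\bf Step 1:} choice of $\ell_0$. Put
$\e_\ell=P_{0,0}(\cA\cap\tilde\cA\cap\{Y_\ell\le2N^{29}\})$ and
$s=\lceil(2N^{29})^{1/4}\rceil$. Use \eqref{close} when $O_\ell\le s$, and
\eqref{compare} with \eqref{straddle} when $O_\ell>s$:
\[
\sum_{\ell=1}^{2n}\e_\ell\le Cs^2n^{3/4}+Cn(s^{-1/2}+h^{-1})\le CnN^{-1/2}.
\]
The $h$ possible values of $\ell_0$ give disjoint subsets
$\{\ell_0,\dots,\ell_{m-1}\}$ of $[1,2n]$. So we can fix $\ell_0$ with
\begin{equation}\label{goodlevels}
\sum_{j<m}\e_{\ell_j}\le CmN^{-1/2}.
\end{equation}

{\bf Step 2:} replacing the layers one at a time. We use Lindeberg's telescoping
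scheme. Let $\nu$ be the law of $U[0,\gamma_h]$ under $\Phat$. For a test
function $F$, let $\Phi_j(u_0,\dots,u_{j-1})$ be its integral against
$\nu^{\otimes(m-j)}$ in the last $m-j$ arguments. Then $\Phi_0$ is a constant,
$\Phi_m=F$, and $E_0^\w[F(\bU)-\Phi_0;\cA]=\sum_{j<m}\Delta_j$, where
\[
\Delta_j=E_0^\w\bigl[\Phi_{j+1}(U_0,\dots,U_j)-\Phi_j(U_0,\dots,U_{j-1});\
\cA\bigr].
\]
The variable $\Delta_j$ is $\cF_{\ell_{j+1}}$-measurable.

Fix $j$, and write $\E_j$ and $\Var_j$ for mean and variance under $\P$ given
$\cF_{\ell_j}$. Let $\mu(y)=P_0^\w(\cA\cap\{X_{\gamma_{\ell_j}}=y\})$. When
$\mu(y)>0$, let
\[
f_y(u)=E_0^\w\bigl[\Phi_{j+1}(U_0,\dots,U_{j-1},u)-\Phi_j(U_0,\dots,U_{j-1})
\bigm|\cA,\ X_{\gamma_{\ell_j}}=y\bigr],
\]
and otherwise let $f_y=0$. Both $\mu$ and $f_y$ are $\cF_{\ell_j}$-measurable,
$\sum_y\mu(y)\le1$, and
\begin{equation}\label{fy}
|f_y|\le1,\qquad|f_y(u)-f_y(u')|\le1\wedge|u-u'|,\qquad\int f_y\,d\nu=0.
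\end{equation}
For a walk started at a site $y$ with $y\cdot\uhat\ge\ell_j$, write
$U=U[0,\gamma_{\ell_{j+1}}]$. The quenched strong Markov property gives
\[
\Delta_j=\sum_y\mu(y)\,E_y^\w f_y(U).
\]

{\bf Step 3:} the effect of the lower layers. The walk from $y$ may backtrack
below level $\ell_j$, so the conditional law of $U$ given $\cF_{\ell_j}$ need not
be $\nu$. Let $\sigma$ be its first regeneration time in $[0,\infty)$, and put
\[
\ell'=X_\sigma\cdot\uhat,\qquad U'=U[\sigma,\gamma_{\ell'+h}],\qquad
\delta_y=\E_jE_y^\w\bigl(1\wedge|U-U'|\bigr).
\]
By Lemma \ref{regen}, $U'$ does have law $\nu$ under $\E_jP_y^\w$. We claim that
$\bar\delta_j=\sum_y\mu(y)\delta_y\in[0,1]$ satisfies
\begin{equation}\label{deltabd}
\E\bar\delta_j\le CN^{-10}.
\end{equation}

To prove this, return to the walk from $0$ and abbreviate $\ell=\ell_j$. Now let
$\sigma$ be the first regeneration time in $[\gamma_\ell,\infty)$, and again put
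$\ell'=X_\sigma\cdot\uhat$ and $U_j'=U[\sigma,\gamma_{\ell'+h}]$. Since
$\gamma_\ell$ is a record time, these are the objects above for the path after
$\gamma_\ell$. Hence $\E\bar\delta_j=E_0(1\wedge|U_j-U'_j|;\cA)$. By
\eqref{compare} it suffices to bound $\Ehat(1\wedge|U_j-U_j'|)$. We have
\[
|U_j-U'_j|\le2n^{-1/2}
\bigl(\osc[\gamma_\ell,\sigma]+\osc[\gamma_{\ell+h},\gamma_{\ell'+h}]\bigr).
\]
The first time interval lies in the slab that straddles $\ell$. Suppose
$\Theta^{(\ell)}\vee\Theta^{(\ell+h)}\le t$. Then $\ell'-\ell\le|\uhat|t$, so the
second interval is covered by the slab that straddles $\ell+h$ and the next
$\lceil|\uhat|t\rceil$ slabs. The index of a straddling slab is a stopping time
for the sequence of slabs, so these further slabs have total expected size at
most $Ct$. By \eqref{straddle},
\[
\Ehat\bigl(1\wedge|U_j-U_j'|\bigr)\le Ct^{-1/2}+Ctn^{-1/2}.
\]
The choice $t=N^{20}$ proves \eqref{deltabd}.

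Comparing $U$ with $U'$, and using \eqref{fy} and \eqref{Umom}, we obtain
\begin{align}
|\E_jE_y^\w f_y(U)|&\le\delta_y,\label{one}\\
\E_jE_y^\w\bigl[f_y(U)^2\bigr]&\le\textstyle\int f_y^2\,d\nu+2\delta_y
\le CN^{-19/4}+2\delta_y,\label{two}\\
\E_jP_y^\w\{U^*>1/N\}&\le\nu\{u^*>1/(2N)\}+2N\delta_y
\le CN^{-11/4}+2N\delta_y.\label{three}
\end{align}
In \eqref{two} we used that $f_y$ has $\nu$-mean zero, so that
$\int f_y^2\,d\nu\le\int(f_y(u)-f_y(0))^2\,d\nu\le\int|u|^q\,d\nu$.

{\bf Step 4:} the conditional variance. Split $E_y^\w f_y(U)=G_y+H_y$, where
\[
G_y=E_y^\w[f_y(U);\ U^*\le1/N],\qquad
|H_y|\le Q_y:=1-P_y^\w\{U^*\le1/N\}.
\]
By \eqref{psi}, a path from $y$ with $U^*\le1/N$ stays in the strip
$\{x:|\psi(x-y)|\le N^{29}\}$ up to time $\gamma_{\ell_{j+1}}$. So, given
$\cF_{\ell_j}$, the pair $(G_y,Q_y)$ depends only on the environment in this
strip. Write $y\sim y'$ if $|\psi(y-y')|\le2N^{29}$. If $y\not\sim y'$ the two
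strips are disjoint, and $(G_y,Q_y)$ and $(G_{y'},Q_{y'})$ are conditionally
independent. Expand both terms on the right of
\[
\Var_j\Delta_j\le2\Var_j\Bigl(\sum_y\mu(y)G_y\Bigr)
+2\,\E_j\Bigl[\Bigl(\sum_y\mu(y)H_y\Bigr)^2\Bigr]
\]
into sums over pairs $(y,y')$.

Pairs $y\not\sim y'$ contribute nothing to the first term. By \eqref{three},
their contribution to the second is at most
\[
2\Bigl(\sum_y\mu(y)\,\E_jQ_y\Bigr)^2\le CN^{-11/2}+CN^2\bar\delta_j.
\]
For pairs $y\sim y'$, bound each covariance or product by the average of the two
second moments. Both $G_y^2$ and $H_y^2$ are at most $E_y^\w[f_y(U)^2]$, so by
\eqref{two} these pairs contribute at most
\[
CN^{-19/4}\sum_{y\sim y'}\mu(y)\mu(y')+C\bar\delta_j.
\]
The last sum has $\P$-mean $\e_{\ell_j}$. By \eqref{goodlevels} and
\eqref{deltabd},
\[
\sum_{j<m}\E\Var_j\Delta_j
\le Cm\bigl(N^{-19/4}N^{-1/2}+N^{-11/2}+N^{-8}\bigr)\le CN^{-1/4}.
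\]

{\bf Step 5:} conclusion. The variables $\Delta_j-\E_j\Delta_j$ are martingale
differences, and $|\E_j\Delta_j|\le\bar\delta_j$ by \eqref{one}. Thus
\[
\E\,\bigl|E_0^\w[F(\bU)-\Phi_0;\cA]\bigr|
\le\Bigl(\sum_{j<m}\E\Var_j\Delta_j\Bigr)^{1/2}+CmN^{-10}\le CN^{-1/8}.
\]
By \eqref{back} the same bound holds with $\{\beta=\infty\}$ in place of $\cA$.
Moving $\E$ inside the absolute value then gives
$|\Ehat F(\bU)-\Phi_0|\le CN^{-1/8}$, and \eqref{conc} follows.
\end{proof}

\section{Bound on close encounters}\label{encounters}

To finish the proof of Theorem \ref{main} we must establish \eqref{close}. We
show that from any position the pair has a fair chance to drift apart and stay
apart. A last-visit argument turns this into the required count.

First we choose $\psi$. Fix $e\in\cJ$ with $e\cdot\uhat>0$. By (R) there is a
linear functional $\chi$ with $\chi(e)=0$ that does not vanish identically on
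$\cJ$. Put
\begin{equation}\label{defpsi}
\psi(x)=\chi(x)-\chi(v)\,(x\cdot\uhat)/\vbar,
\end{equation}
and scale $\chi$ so that \eqref{psi} holds. If $\psi$ vanished on $\cJ$, then
$\psi(e)=0$ would give $\chi(v)=0$ and $\psi=\chi$, a contradiction. So by Lemma
\ref{degen} and \eqref{defD}, the Brownian motion $\psi(B)$ has positive variance.

Let $\cG_\ell$ be generated by $X_{0,\gamma_\ell}$ and $\Xtil_{0,\gatil_\ell}$.
These paths use only the environment below level $\ell$. Let $\eta$ and
$\tilde\eta$ be finite paths that start at $X_{\gamma_\ell}$ and
$\Xtil_{\gatil_\ell}$ and visit no level below $\ell$. Then
\begin{equation}\label{fresh}
P_{0,0}\{\text{the walks continue along }\eta,\tilde\eta\mid\cG_\ell\}
=\E\bigl[P^\w(\eta)P^\w(\tilde\eta)\bigr],
\end{equation}
where $P^\w(\eta)$ is the product of the transition probabilities along $\eta$.

The first lemma says that a large gap is multiplied by $\Lambda$ with probability
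well above $\Lambda^{-2}$.

\begin{lemma}\label{stage}
There are integers $\Lambda\ge2$ and $r_0\ge e\cdot\uhat$ with the following
property. Let $r\ge r_0$ and $\ell\ge0$ be integers and $\ell'=\ell+\Lambda^2r^2$.
On the event $\{Y_\ell\ge r,\,O_\ell\le r\}$,
\[
P_{0,0}\Bigl\{\min_{\ell\le k\le\ell'}Y_k\ge r/2,\ Y_{\ell'}\ge\Lambda r,\
O_{\ell'}\le r\Bigm|\cG_\ell\Bigr\}\ge\Lambda^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $y=X_{\gamma_\ell}$ and $\ytil=\Xtil_{\gatil_\ell}$. By symmetry assume
$\psi(y-\ytil)\ge r$. Let $X'$ and $X''$ be independent paths with law $\Phat$
and centered versions $Z'$ and $Z''$. Put $D_i=\psi(X_i'-X_i'')$ and
$t_0=\Lambda^2/\vbar$. Let $\cE$ be the event that $D_{[t_0r^2]}>2\Lambda r$ and
that, for all $i,j\le2t_0r^2$ and both $Z=Z'$ and $Z=Z''$,
\[
D_i>-r/4,\qquad|Z_i|\le r^{3/2},\qquad
|Z_i-Z_j|\le\frac r{8|\uhat|}\ \text{ if }|i-j|\le r^{5/3}.
\]
This event does not involve $y$ or $\ytil$.

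Let $r\to\infty$. By Proposition \ref{ac}, the conditions on $Z'$ and $Z''$ hold
with probability tending to one, and $r^{-1}D_{[r^2t]}$ converges to a
nondegenerate Brownian motion $W$. After Brownian scaling,
\[
\varliminf_{r\to\infty}\Phat\otimes\Phat(\cE)\ge
P\Bigl\{\min_{t\le2/\vbar}W(t)>-\frac1{4\Lambda},\ W(1/\vbar)>2\Bigr\}
\ge\frac{c_0}\Lambda,
\]
with $c_0>0$ independent of $\Lambda$. For the last inequality use the Markov
property at time $t=1/\vbar$ and the reflection identity
\[
P\Bigl\{\min_{[0,t]}W>-\e,\ W(t)>2\Bigr\}=P\{2<W(t)<2+2\e\}.
\]
Fix $\Lambda$ so large that $p^2c_0/(2\Lambda)\ge\Lambda^{-3/2}$.

Consider the paths $y+X'$ and $\ytil+X''$ on $\cE$, for large $r$. At time
$i\le2t_0r^2$ both have level within $Cr^{3/2}$ of $\ell+i\vbar$. So for
$\ell\le k\le\ell'$, both first reach level $k$ or higher within $r^{5/3}$ steps
of the time $i_k=[(k-\ell)/\vbar]$. Their gap at level $k$ is then at least
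$r+D_{i_k}-r/4$. This is at least $r/2$ for all such $k$, and at least
$\Lambda r$ for $k=\ell'$. One step gains at most $r/8+\vbar\le r$ levels, which
bounds the overshoot at $\ell'$.

The two paths are also disjoint up to time $2t_0r^2$. Indeed, if
$y+X_i'=\ytil+X_j''$, then comparing levels gives $|i-j|\le r^{5/3}$, and applying
$\psi$ gives $0\ge r+D_i-r/8>0$.

Stop both paths when they reach level $\ell'$ or higher. Every pair
$(\eta,\tilde\eta)$ that arises in this way on $\cE$ is disjoint, visits no level
below $\ell$, and realizes the event in the lemma. Disjointness and
$P_0\ge p\Phat$ give
\[
\E\bigl[P^\w(\eta)P^\w(\tilde\eta)\bigr]=\E P^\w(\eta)\,\E P^\w(\tilde\eta)
\ge p^2\,\Phat(\eta-y)\,\Phat(\tilde\eta-\ytil),
\]
where $\Phat(\eta-y)$ is the probability of starting along $\eta-y$. Sum over
these pairs and use \eqref{fresh}. The probability in the lemma is at least
$p^2\,\Phat\otimes\Phat(\cE)$, which is at least $p^2c_0/(2\Lambda)$ for large $r$.
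\end{proof}

The second lemma opens a gap of size $r_0$ from an arbitrary position. Only here
do we use the steps $a$ and $b$ of Hypothesis (R).

\begin{lemma}\label{split}
There are an integer $L_0\ge1$ and $c>0$ such that for all $\ell\ge0$, with
$\ell'=\ell+O_\ell+L_0$,
\[
P_{0,0}\{Y_{\ell'}\ge r_0,\ O_{\ell'}\le r_0\mid\cG_\ell\}\ge c.
\]
\end{lemma}

\begin{proof}
By \eqref{straddle} there is $K$ such that
$P_0\{\gamma_k<\beta,\ X_{\gamma_k}\cdot\uhat\le k+K\}\ge p/2$ for all $k\ge0$.
The level $\ell^*=\ell+O_\ell$ is $\cG_\ell$-measurable, and the higher walk is
already on it. Letting the lower walk catch up, we get from \eqref{fresh} that
$O_{\ell^*}\le K$ with conditional probability at least $p/2$.

It remains to treat starting points $y,\ytil$ with levels in $[\ell^*,\ell^*+K]$.
We prescribe one pair of paths. After changing the sign of $\chi$, which does not
affect the gap, and exchanging $a$ and $b$ if necessary, we may assume that some
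$z\in\cJ$ has $\chi(z)>0$ and that
\[
\text{either}\quad\chi(a)>0>\chi(b)\qquad\text{or}\quad\chi(a)\ge\chi(b)\ge0.
\]
Let $j_1$ and $j_2$ be positive integers, to be chosen below. The paths begin as
follows.

{\bf Case 1:} $y-\ytil\notin\Z e$. Both walks take $e^{j_1}$.

{\bf Case 2:} $y-\ytil\in\Z e$. Both walks take $e$-steps to the point $x_0$ that
lies $j_1$ such steps beyond the higher of $y$ and $\ytil$. From $x_0$ they follow
the two words
\[
\begin{array}{ll}
(a,\ b)&\text{if }\chi(a)>0>\chi(b),\\
(za,\ zb)&\text{if }\chi(a)\ge\chi(b)>0,\\
(za,\ zba)&\text{if }\chi(a)>0=\chi(b),\\
(zaz,\ zbz)&\text{if }\chi(a)=\chi(b)=0.
\end{array}
\]

In both cases the walks are now at distinct sites. The {\sl leader} is the walk
with the larger value of $\chi$. In a tie, it is a walk whose level does not
exceed that of the other. The leader takes $z^{j_2}$. Then both walks take
$e$-steps until they reach level $\ell'=\ell^*+L_0$ or higher.

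We check that these final portions create no repeated or shared sites. Recall
that $\chi$ is constant along $e$-steps and increases along $z$-steps. After its
first step in $z^{j_2}$, the leader has a larger value of $\chi$ than all earlier
sites and all sites of the other walk. The other walk finishes along a ray on
which $\chi$ is constant. In Case 1 this ray stays in that walk's own coset of
$\Z e$. In Case 2 its value of $\chi$ differs from the value at every site from
which an initial step was taken, and by the tie rule it avoids the site where the
leader begins $z^{j_2}$. So each path is self-avoiding. At a site that they share,
the two walks either take the same step or take the steps $a$ and $b$.

The endpoints overshoot $\ell'$ by less than $e\cdot\uhat\le r_0$. By
\eqref{defpsi} their gap is at least $j_2\chi(z)-|\chi(v)|\,e\cdot\uhat/\vbar$.
Choose $j_2$ to make this at least $r_0$. Next choose $j_1$ so that neither path
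goes below level $\ell^*$. Finally choose $L_0$ so that neither reaches level
$\ell'$ before its last run of $e$-steps. These choices do not depend on $y$ and
$\ytil$. The right side of \eqref{fresh} is then a product of a bounded number of
factors. Each is $\E(\pi_{0,a}\pi_{0,b})$, or $\E\pi_{0,x}$ or $\E(\pi_{0,x}^2)$
with $x\in\{e,z,a,b\}$, and all of these are positive.
\end{proof}

\begin{proposition}\label{closeprop}
The functional \eqref{defpsi} satisfies \eqref{close}.
\end{proposition}

\begin{proof}
The left side of \eqref{close} increases with $s$ and is at most $L+1$. So we may
assume $s\ge r_0$ and $s^4\le\sqrt L$.

Let $r_0\le r\le\sqrt L$ and suppose $Y_\ell\ge r$ and $O_\ell\le r$. Apply Lemma
\ref{stage} successively with $r_i=\Lambda^ir$ in place of $r$, for $0\le i<J$,
where $J\ge1$ is minimal with $\Lambda^Jr\ge\sqrt L$. All $J$ stages succeed with
conditional probability at least $\Lambda^{-3J/2}$, and together they cover
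$[\ell,\ell+L]$. The stage with scale $\Lambda^ir$ ends by level
$\ell+2\Lambda^2(\Lambda^ir)^2$, and during it the gap is at least
$\Lambda^ir/2$. Hence, on $\{Y_\ell\ge r,\ O_\ell\le r\}$,
\begin{equation}\label{escape}
P_{0,0}\Bigl\{Y_k\ge\frac{\sqrt{k-\ell}}{3\Lambda}\text{ for }\ell\le k\le\ell+L
\Bigm|\cG_\ell\Bigr\}\ge c\,r^{3/2}L^{-3/4}.
\end{equation}

Now for the last-visit argument. Let $\cL\subset\{0,\dots,L\}$ be a random set
with $\{\ell\in\cL\}\in\cG_\ell$. Suppose that for each $\ell$ we have
$P_{0,0}\{\max\cL\le\ell+g\mid\cG_\ell\}\ge\theta$ on $\{\ell\in\cL\}$. Then
\begin{equation}\label{last}
\theta\,E_{0,0}|\cL|\le E_{0,0}\bigl|\{\ell\in\cL:\ell\ge\max\cL-g\}\bigr|\le g+1.
\end{equation}

For an integer $r$ with $s\le r\le s^4$ take
$\cL_r=\{\ell\le L:r\le Y_\ell<2r,\ O_\ell\le s\}$. By \eqref{escape} we can use
$g=36\Lambda^2r^2$ and $\theta=cr^{3/2}L^{-3/4}$ in \eqref{last}. Thus
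\[
E_{0,0}|\cL_r|\le Cr^{1/2}L^{3/4}.
\]
Next take $\cL_*=\{\ell\le L:Y_\ell<s,\ O_\ell\le s\}$. Apply Lemma \ref{split},
and then \eqref{escape} with $r=r_0$ at the level $\ell+O_\ell+L_0$. This allows
$g=s+L_0+9\Lambda^2s^2$ and $\theta=cL^{-3/4}$, so
\[
E_{0,0}|\cL_*|\le Cs^2L^{3/4}.
\]
Adding to this the bounds for $r=s,2s,4s,\dots$ up to $s^4$ gives \eqref{close}.
\end{proof}

Propositions \ref{closeprop}, \ref{reduce} and \ref{transfer} show that (a)
implies (b). With Proposition \ref{ac} and Lemma \ref{degen}, this completes the
proof of Theorem \ref{main}.

\appendix
\section{A moment bound for non-nestling walks}

Corollary \ref{cor-nn} follows from Corollary \ref{cor-two} and the next result.

\begin{theorem}
If \eqref{nn} holds and $E_0|X_1|^2<\infty$, then the walk is transient in
direction $\uhat$ and $\Ehat\Theta^2<\infty$.
\end{theorem}

\begin{proof}
We may assume $\alpha\le2$. Let $\xi_i=X_{i+1}-X_i$. For $g:\Z^d\to\R$ with
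$|g(z)|\le C|z|$, define the quenched martingale
\[
\cM_k^g=\sum_{i<k}\Bigl(g(\xi_i)-\sum_zg(z)\pi_{X_i,X_i+z}\Bigr).
\]

{\bf Step 1:} visits to a site. Apply \eqref{burk1} with $q=\alpha$ and
$g(z)=z\cdot\uhat$ at the times $2^jn$, $j\ge1$. With \eqref{nn} this gives,
uniformly in $x$ and for a.e.\ $\w$,
\[
P_x^\w\{(X_k-x)\cdot\uhat\le\delta k/2\text{ for some }k\ge n\}\le Cn^{1-\alpha}.
\]
So the walk is transient. Choose $n=n_0$ to make the bound at most $1/2$. By the
strong Markov property, the quenched expected number of visits to $x$, starting
from $x$, is at most $2n_0$. The quenched probability that the walk from $0$
visits $x$ before time $n$ does not depend on $\w_x$, and its sum over $x$ is at
most $n$. Hence every $f\ge0$ satisfies
\begin{equation}\label{dominate}
E_0\sum_{i<n}f(\xi_i)\le2n_0\,n\,E_0f(X_1).
\end{equation}

{\bf Step 2:} deviations of the martingales. We show that for every $\e>0$,
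\begin{equation}\label{complete}
\sum_nP_0\Bigl\{\max_{k\le n}|\cM_k^g|>\e n\Bigr\}<\infty.
\end{equation}
Let $g_n(z)=g(z)\one\{|z|\le n\}$. By \eqref{dominate}, one of the first $n$ steps
is longer than $n$ with probability at most $CnP_0\{|X_1|>n\}$, which is summable.
If there is no such step, then
$\max_{k\le n}|\cM^g_k-\cM_k^{g_n}|\le Cn^{2-\alpha}=o(n)$ by \eqref{nn}. Take
$q>2/(\alpha-1)\ge2$. By \eqref{burk2}, \eqref{dominate} and \eqref{nn},
\[
n^{-q}E_0\max_{k\le n}|\cM_k^{g_n}|^q
\le Cn^{1-q}E_0\bigl(|X_1|^q;\,|X_1|\le n\bigr)+Cn^{-(\alpha-1)q/2}.
\]
The first terms sum to at most $CE_0|X_1|^2$, and the second are summable. This
proves \eqref{complete}.

{\bf Step 3:} records in a slab. If $n/2\le\beta\le n$, then
$\max_{k\le n}|\cM^g_k|>\delta n/2$ for $g(z)=z\cdot\uhat$. Summing over $n$ in
\eqref{complete} gives $E_0(\beta;\beta<\infty)<\infty$.

Let $R_i$ be the number of record times in $(\tau_i,\tau_{i+1}]$. Number the
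record times from $0$, and let $u_k$ be the $\Phat$-probability that the $k$th one
is a regeneration time. Then $(u_k)$ is the renewal sequence of the i.i.d.\
variables $R_i$. By the restart property, $u_k$ is also the $P_0$-probability
that the $k$th record time precedes $\beta$. So
$0\le u_k-p\le P_0\{k<\beta<\infty\}$, which is summable. For
$Q(t)=\sum_{k\ge0}\Phat\{R_0>k\}t^k$ the renewal equation reads
\[
1/Q(t)=(1-t)\sum_ku_kt^k=p+(1-t)\sum_k(u_k-p)t^k,\qquad0\le t<1.
\]
Thus $Q(1)=1/p$ and $Q'(1-)<\infty$. That is, $\Ehat R_0=1/p$ and
$\Ehat R_0^2<\infty$.

{\bf Step 4:} the size of a slab. Consider the event
\[
\cE_n=\Bigl\{X_n\cdot\uhat\ge\frac{\delta n}2,\quad
\sum_{i<n}|\xi_i|\one\{|\xi_i|>K\}\le\frac{\delta n}{4|\uhat|}\Bigr\}.
\]
For large $K$, \eqref{nn} and \eqref{complete} give $\sum_nP_0(\cE_n^c)<\infty$.
The running maximum of the level increases only at record times, and by no more
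than the level gained in the last step. So on $\cE_n$ there are at least $c_1n$
record times in $[1,n]$, where $c_1=\delta/(4K|\uhat|)$. Also
$\sum_{i<n}|\xi_i|\le Cn$ on $\cE_n$.

Fix an integer $A\ge2/(pc_1)$. If $\cE_{An}$ occurs and
$R_0+\dots+R_{n-1}\le2n/p$, then $\tau_n\le An$ and $\max_{i<n}\Theta_i\le C_3n$
for a constant $C_3$. The theorem of Hsu and Robbins \cite{HR} says that for
i.i.d.\ square integrable variables, the probabilities that the $n$th sample mean
deviates from the mean by a fixed amount are summable. Applying it to the $R_i$,
we get
\[
\sum_n\Phat\Bigl\{\max_{i<n}\Theta_i>C_3n\Bigr\}<\infty.
\]
The $n$th term is at least $\frac12\bigl(1\wedge n\Phat\{\Theta>C_3n\}\bigr)$.
Hence $\sum_nn\Phat\{\Theta>C_3n\}<\infty$, which means $\Ehat\Theta^2<\infty$.
\end{proof}

\end{document}
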